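# A short proof of semicontinuity for the lowest two-sided cell

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnafé and Guilhot proved that the Kazhdan–Lusztig cells inside the lowest two-sided cell of an affine Weyl group remain unions of cells when vanishing parameters are replaced by small positive ones. We give a short proof that is uniform in the type and uses only textbook facts. It yields an explicit constant and allows all the parameters to vary.

## 1. Introduction

Let $(W,S)$ be an irreducible affine Weyl group whose finite root system has $n$ positive roots. (Cells of a direct product are products of cells, so irreducibility is no restriction.) Weight functions take values in a totally ordered abelian group $\Gamma$ and are non-negative unless stated otherwise. For a weight function $L$, put
$$S^\circ=\{s\in S: L(s)=0\},\qquad S^+=S\setminus S^\circ .$$
If $L=0$, then $W$ is a single left, right and two-sided cell, so we assume $L\ne0$.

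### Previous results

For positive $L$, the lowest two-sided cell $\mathbf c^L_{\min}$ and its left cells were determined by Shi [Sh] for equal parameters, and by Xi [Xi], Bremke [Br] and Guilhot [G1] in general. Bonnafé and Guilhot [BG] extended this description to non-negative $L$. They then proved the following case of Bonnafé's semicontinuity conjecture [Bo].

> **Theorem [BG].** Given $L$, there is a positive integer $m$ with the following property. If $L(s^+)=L'(s^+)>mL'(s^\circ)$ for all $s^+\in S^+$ and $s^\circ\in S^\circ$, then every left, right or two-sided $L$-cell contained in $\mathbf c^L_{\min}$ is a union of $L'$-cells of the same kind.

They also proved a stronger version in terms of facets in parameter space [BG, Theorems 6.5, 6.7, 6.9]. In rank 2 the whole conjecture is known [G3]. In arbitrary rank, the proof in [BG] is the only one I know. It uses a semidirect product decomposition of $W$, a geometric lemma checked type by type, estimates for Kazhdan–Lusztig polynomials and structure constants with generic parameters, generalized induction of cells [G2], and a specialization argument.

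### What is new

Regard $L$ as a function on the reflecting hyperplanes of $W$. Let $\delta(L)$ be the least positive element among the values $L(H)$ and the differences $L(H)-L(K)$ with $H$ parallel to $K$.

Parallel hyperplanes have equal weights, except possibly in type $\tilde C_r$ ($r\ge1$), where those belonging to the two end nodes $t,t'$ alternate [Br, Lemma 2.2]. So $\delta(L)=\min_{S^+}L$, except that in type $\tilde C_r$ the minimum also includes $|L(t)-L(t')|$ if this is non-zero.

**Theorem A.** *Suppose that*
$$2n\,|L'(s)-L(s)|<\delta(L)\qquad\text{for all }s\in S. \tag{1}$$
*Then every left, right or two-sided $L$-cell contained in $\mathbf c^L_{\min}$ is a union of $L'$-cells of the same kind.*

The theorem of [BG] follows by choosing $m$ with
$$m\,\delta(L)\ge 2n\min\nolimits_{S^+}L .$$
In particular, $m=2n$ works outside type $\tilde C$, and a suitable $m$ always exists if $\Gamma$ is archimedean. For arbitrary $\Gamma$ and $S^\circ\neq\emptyset$, it fails to exist in just one situation: $W$ has type $\tilde C_r$, $S^+=\{t,t'\}$, and $L(t)-L(t')$ is non-zero but infinitesimal compared with $L(t)$. That situation is tacitly excluded in [BG, Remark 6.10(ii)], and §7 gives a counterexample to the statement there. The facet versions are proved in §6, for arbitrary $\Gamma$ and with explicit constants.

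The proof of Theorem A occupies §§2–5 and includes the description of $\mathbf c^L_{\min}$. It rests on three simplifications.

1. One reflection of a parallelepiped replaces the type-by-type analysis (Lemma 3).
2. The annihilator $J$ of the kernel of an explicit homomorphism replaces the estimates for Kazhdan–Lusztig polynomials (Lemma 4).
3. The right ideals $T_bJ\mathcal H$ have bases that are already congruent to the standard basis modulo terms of negative degree (Lemma 5). This removes the need for generalized induction, generic parameters and specialization.

No result of [BG] is used. We assume only the basic geometry of reflection groups [Bou, Ch. IV–VI] and the existence and uniqueness of the Kazhdan–Lusztig basis.

## 2. Notation and two general lemmas

The group $W$ acts on a Euclidean space, and $S$ consists of the reflections in the walls of an alcove $A_0$. The reflecting hyperplanes fall into $n$ parallel classes, called *directions*.

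Let $\operatorname{Sep}(y,w)$ be the set of reflecting hyperplanes separating $yA_0$ from $wA_0$. The letters of a reduced word for $x$ correspond to the members of $\operatorname{Sep}(w,wx)$, with the same weights. We have $\ell(wx)=\ell(w)+\ell(x)$ if and only if $\operatorname{Sep}(w,1)\cap\operatorname{Sep}(w,wx)=\emptyset$.

Let $\mathcal A=\bigoplus_{\gamma\in\Gamma}\mathbb Zv^\gamma$, let $\mathcal A_{<0}=\bigoplus_{\gamma<0}\mathbb Zv^\gamma$, and put $v_s=v^{L'(s)}$. Let $\mathcal H$ be the Hecke algebra **for $L'$**. It has an $\mathcal A$-basis $(T_w)$ with
$$T_wT_s=\begin{cases}T_{ws}&\text{if }ws>w,\\ T_{ws}+(v_s-v_s^{-1})T_w&\text{if }ws<w.\end{cases}\tag{2}$$
For $h\in\mathcal H$, let $\deg h$ be the largest exponent of $v$ in its coefficients in this basis, with $\deg0=-\infty$. Note that $\deg(hT_s^{\pm1})\le\deg h+L'(s)$.

The bar involution is the ring automorphism given by $v^\gamma\mapsto v^{-\gamma}$ and $T_s\mapsto T_s^{-1}$. There is a unique bar-invariant element $C_w$ with $\deg(C_w-T_w)<0$, and it lies in $T_w+\sum_{y<w}\mathcal A_{<0}T_y$ ([L2, Theorem 5.2]; see [Bo, §2] for general $\Gamma$). For $N\subset W$, put
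$$\mathcal H[N]=\bigoplus_{w\in N}\mathcal AC_w.$$

The preorder $\le_{\mathcal R}$ is generated by the relations $y\le_{\mathcal R}w$ whenever $C_y$ occurs in some $C_wh$. For example, $wx\le_{\mathcal R}w$ if the lengths add. Inversion turns $\le_{\mathcal R}$ into $\le_{\mathcal L}$, and together they generate $\le_{\mathcal{LR}}$. The equivalence classes of these preorders are the right, left and two-sided cells.

Let $\ell^+(w)$ be the number of letters from $S^+$ in a reduced word for $w$. Write $y\prec w$ if $(\ell^+(y),\ell(y))$ is lexicographically smaller than $(\ell^+(w),\ell(w))$. This is a well-founded order refining the Bruhat order. Call an element *$w$-monic* if it lies in
$$T_w+\sum_{y\prec w}\mathcal A_{<0}T_y .$$

The first lemma is a form of the usual uniqueness argument, which also underlies [Ge] and [G2].

**Lemma 1.** *Let $M\subset\mathcal H$ be a bar-stable submodule spanned by elements $E_w$ $(w\in N)$, where $E_w$ is $w$-monic. Then $M=\mathcal H[N]$.*

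*Proof.* By triangularity, $E_w\in C_w+\sum_{y\prec w}\mathcal A_{<0}C_y$. Looking at a $\prec$-maximal term shows that $M\cap\mathcal H[W\setminus N]=0$. It therefore suffices to prove that $C_w\in M$ for $w\in N$.

By induction, assume this for all $y\prec w$ in $N$. Then $M$ contains an element $E=C_w+\sum_{y\notin N}c_yC_y$ with $c_y\in\mathcal A_{<0}$. Now $E-\overline E\in M\cap\mathcal H[W\setminus N]=0$. Hence $c_y=\overline{c_y}$, which forces $c_y=0$. ∎

For a set $\mathcal E$ of hyperplanes, take in each direction the largest $L'$-weight of a member of $\mathcal E$, and let $\|\mathcal E\|$ be the sum of these weights. Here and below, the maximum of the empty set is $0$.

The next bound is due to Guilhot [G1, Theorem 2.4]. We follow his induction, shortened by a rearrangement inequality.

**Lemma 2.** *For all $w,x\in W$, we have $\deg(T_wT_x)\le\|\operatorname{Sep}(w,1)\cap\operatorname{Sep}(w,wx)\|$.*

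*Proof.* Put $y=w^{-1}$. The right side equals $c(x,y):=\|\operatorname{Sep}(1,x)\cap\operatorname{Sep}(1,y)\|$.

Give each hyperplane its unit normal pointing away from $A_0$. Let $\mu_\beta(x)$ be the largest $L'$-weight of a hyperplane in $\operatorname{Sep}(1,x)$ with normal $\beta$. For fixed $\beta$, these sets of hyperplanes are nested as $x$ varies. For fixed $x$, at most one of $\pm\beta$ occurs. Therefore
$$c(x,y)=\sum_\beta\min\bigl(\mu_\beta(x),\mu_\beta(y)\bigr).$$

We use induction on $\ell(x)$, the case $x=1$ being clear. Choose $s\in S$ with $sx<x$. Then $T_wT_x$ equals $T_{ws}T_{sx}$, plus $(v_s-v_s^{-1})T_wT_{sx}$ if $sy<y$. We have $c(sx,sy)\le c(x,y)$, because
$$\operatorname{Sep}(s,x)\cap\operatorname{Sep}(s,y)\subset\operatorname{Sep}(1,x)\cap\operatorname{Sep}(1,y).$$
It remains to show that $c(sx,y)+L'(s)\le c(x,y)$ when $sy<y$.

Let $\alpha$ be the normal of the wall fixed by $s$. Since $\mu_\alpha(sx)=\mu_{-\alpha}(y)=0$, the normals $\pm\alpha$ contribute $0$ to $c(sx,y)$. They contribute at least $L'(s)$ to $c(x,y)$. For $\beta\neq\pm\alpha$, let $\beta'=\beta-2(\alpha,\beta)\alpha$. Then $\mu_\beta(sx)=\mu_{\beta'}(x)$. So the normals orthogonal to $\alpha$ contribute equally to both sums.

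The other normals form pairs $\{\beta,\beta'\}$ with $(\alpha,\beta)>0$. If $f$ is an affine function with gradient $\beta$, then $f>f\circ s$ beyond the wall of $s$, in particular on $xA_0$ and $yA_0$. Hence, if $K$ has normal $\beta$ and $sK$ separates one of these alcoves from $A_0$, then so does $K$. Consequently
$$p:=\mu_\beta(x)\ \ge\ p':=\mu_{\beta'}(x),\qquad q:=\mu_\beta(y)\ \ge\ q':=\mu_{\beta'}(y).$$
The pair contributes $\min(p',q)+\min(p,q')$ to $c(sx,y)$. This is at most $\min(p,q)+\min(p',q')$, its contribution to $c(x,y)$. ∎

## 3. Cones

The boxes and cones below go back to [L1], [Sh] and [Br]. For non-negative weights, the cones appear in [BG, §3].

Call a hyperplane $H$ *heavy* if $L(H)>0$ and $L(H)\ge L(K)$ for all $K$ parallel to $H$. Call a direction heavy if it contains a heavy hyperplane. In the remaining directions, say $n^\circ$ of them, $L$ vanishes. Define
$$\mathbf c=\{w\in W:\ \operatorname{Sep}(1,w)\text{ contains a heavy hyperplane of every heavy direction}\}.$$
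The set of heavy hyperplanes is $W$-stable, so $\mathbf c=\mathbf c^{-1}$. We show in §5 that $\mathbf c=\mathbf c^L_{\min}$.

The linear hyperplanes parallel to the heavy ones are permuted by the linear parts of the elements of $W$. They are therefore the mirrors of a finite reflection group $G$. By irreducibility of $W$ their intersection is $0$, so the chambers of $G$ are open simplicial cones.

Fix a chamber $D$ of $G$. The heavy hyperplanes parallel to the walls of $D$ cut the space into open parallelepipeds, called *boxes*. Let $\Pi$ be the box containing $A_0$, and let $\lambda$ be its unique vertex with $\Pi\subset\lambda-D$. Put
$$N_D=\{w\in W: wA_0\subset\lambda+D\}.$$

The walls of $\lambda+D$ are heavy, so $N_D$ is stable under right multiplication by $S^\circ$. The reflections in these walls generate a copy of $G$ fixing $\lambda$. Hence *$\lambda$ lies on a heavy hyperplane of every heavy direction*. The other hyperplanes through $\lambda$ have $L$-weight $0$.

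We claim that
$$\mathbf c=\bigsqcup_D N_D. \tag{3}$$
Fix $p\in A_0$. If $w\in N_D$, then all heavy hyperplanes through $\lambda$ separate $A_0$ from $wA_0$. So $w\in\mathbf c$ and $wp-p\in D$, which also determines $D$. Conversely, if $w\in\mathbf c$, then $wp-p$ lies in some chamber $D$. For each wall of $D$, the segment from $p$ to $wp$ crosses a heavy hyperplane parallel to it, and the first one crossed contains $\lambda$. Thus $w\in N_D$.

The elements $w$ with $\lambda\in\overline{wA_0}$ form a coset $bW_I$ of a finite standard parabolic subgroup, where $b$ is taken of minimal length. Let $w_I$ be the longest element of $W_I$, and let $X$ be the set of minimal representatives of the cosets $W_Ix$. We use two standard facts:

- The hyperplanes through $\lambda$ are the members of $\operatorname{Sep}(b,bw_I)$.
- None of them lies in $\operatorname{Sep}(1,b)$, or in $\operatorname{Sep}(by,byx)$ for $y\in W_I$ and $x\in X$.

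It follows that $bA_0\subset\lambda-D$ and $bw_IA_0\subset\lambda+D$. For $y\in W_I$, let
$$P_y=\{H\in\operatorname{Sep}(by,bw_I): H\text{ is heavy}\}.$$
Then $byx\in N_D$ if and only if $P_y=\emptyset$. Moreover, $|P_y|=\ell^+(y^{-1}w_I)=\ell^+(w_I)-\ell^+(y)$. Writing $I^\circ=I\cap S^\circ$, we obtain
$$N_D=bUX,\qquad\text{where}\quad U=w_IW_{I^\circ}=\{y\in W_I:\ell^+(y)=\ell^+(w_I)\}.$$
Let $u$ be the shortest element of $U$.

**Lemma 3.** *Let $y\in W_I$ and $x\in X$, and suppose that $K\in\operatorname{Sep}(by,1)\cap\operatorname{Sep}(by,byx)$. Then:*

*(a) $y\notin U$.*

*(b) If the direction of $K$ is heavy, then its parallel $H$ through $\lambda$ belongs to $P_y$, and $K$ lies strictly between $A_0$ and $H$.*

*Proof.* We have $\lambda\notin K$ and $\lambda\in\overline{byA_0}$. So $K$ strictly separates $\lambda$ from both $A_0$ and $byxA_0$.

(a) Suppose $y\in U$, so that $byxA_0\subset\lambda+D$. Joining $\lambda$ to points of $A_0$ and of $byxA_0$, we find points $p\in K\cap\Pi$ and $q\in K\cap(\lambda+D)$. Let $\sigma$ be the reflection in $K$. Its linear part permutes the chambers of $G$ and fixes $q-p\in D$, so it preserves $D$. Hence $\sigma$ permutes the boxes. It fixes $p$, so it preserves $\Pi$. Since $\Pi$ and $D$ determine $\lambda$, it fixes $\lambda$. This contradicts $\lambda\notin K$.

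(b) The hyperplane $K$ strictly separates $H$ from both $A_0$ and $byxA_0$, so these alcoves lie on the same side of $H$. Hence so do $bA_0$ and $byA_0$. As $H$ separates $bA_0$ from $bw_IA_0$, we get $H\in P_y$. ∎

Part (a) gives
$$\ell(bax)=\ell(b)+\ell(a)+\ell(x)\qquad(a\in U,\ x\in X). \tag{4}$$
In particular, $bu$ has minimal length in $N_D$.

## 4. A filtration by right ideals

Keep the notation attached to $D$. Let $\mathcal H_I$ be the span of the $T_y$ with $y\in W_I$, and put $\varepsilon_0=\max_{s\in S^\circ}L'(s)$.

**Lemma 4.** *The algebra $\mathcal H_I$ has a bar-stable two-sided ideal $J$ with a basis*
$$e_a=T_a+\sum_{y\in W_I\setminus U}p_{y,a}T_y\quad(a\in U),\qquad\text{where}\quad \deg p_{y,a}\le n^\circ\varepsilon_0-\sum_{H\in P_y}L'(H).$$

*Proof.* Define an algebra homomorphism $\psi:\mathcal H_I\to\mathcal H_{I^\circ}$ by
$$\psi(T_s)=T_s\quad(s\in I^\circ),\qquad \psi(T_s)=v_s\quad(s\in I\setminus I^\circ).$$
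It respects the defining relations, since two generators whose product has odd order have the same $L$-weight and the same $L'$-weight. Its kernel $Z$ is stable under the bar involution and under the anti-automorphism $T_y^*=T_{y^{-1}}$.

For $z\in W_{I^\circ}$ we have $\psi(T_{uz})=\psi(T_u)T_z$, and $\psi(T_u)$ is invertible. So the $\psi(T_a)$, $a\in U$, form a basis of $\mathcal H_{I^\circ}$. Define $p_{y,a}$ by
$$\psi(T_y)=\sum_{a\in U}p_{y,a}\,\psi(T_a).$$
Then $Z$ has the basis $T_y-\sum_ap_{y,a}T_a$, for $y\in W_I\setminus U$. Give $\mathcal H_I$ the bilinear form for which the $T_y$ are orthonormal. The $e_a$ are then a basis of $J:=Z^\perp$.

Left multiplication by $T_s$ is self-adjoint, so $\langle kh,h'\rangle=\langle h,k^*h'\rangle$. Since $Z^*\mathcal H_I=Z$, this gives $J=\{h\in\mathcal H_I:Zh=0\}$. Hence $J$ is a bar-stable two-sided ideal.

For the degree bound, put $g=y^{-1}w_I$. Then $T_yT_g=T_{w_I}=T_uT_{w_{I^\circ}}$, so
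$$\sum_{z\in W_{I^\circ}}p_{y,uz}T_z=\psi(T_u)^{-1}\psi(T_y)=T_{w_{I^\circ}}\,\psi(T_g^{-1}).$$
The letters of $g$ correspond to the members of $\operatorname{Sep}(by,bw_I)$. Each $H\in P_y$ contributes the scalar $v^{-L'(H)}$. There are at most $n^\circ$ other letters. Each contributes a factor $T_s^{-1}$ with $s\in S^\circ$, which raises the degree by at most $\varepsilon_0$. ∎

The next lemma is the only place where the inequality (1) enters.

**Lemma 5.** *Assume (1). For $a\in U$ and $x\in X$, the element $T_be_aT_x$ is $bax$-monic. In particular, taking $x=1$, we have $p_{y,a}\in\mathcal A_{<0}$ for $y\notin U$.*

*Proof.* By (4),
$$T_be_aT_x=T_{bax}+\sum_{y\in W_I\setminus U}p_{y,a}T_{by}T_x .$$
Fix $y\in W_I\setminus U$. Every $T_z$ occurring in $T_{by}T_x$ satisfies
$$\ell^+(z)\le\ell^+(b)+\ell^+(y)+\ell^+(x)<\ell^+(bax),$$
so $z\prec bax$.

For $H\in P_y$, let $\kappa(H)$ be the largest $L'$-weight of a hyperplane parallel to $H$ and strictly between $A_0$ and $H$. Lemmas 2 and 3(b) give $\deg(T_{by}T_x)\le n^\circ\varepsilon_0+\sum_{H\in P_y}\kappa(H)$. With Lemma 4, this yields
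$$\deg(p_{y,a}T_{by}T_x)\le 2n^\circ\varepsilon_0+\sum_{H\in P_y}\bigl(\kappa(H)-L'(H)\bigr). \tag{5}$$

Let $\varepsilon=\max_s|L'(s)-L(s)|$, so that $\varepsilon_0\le\varepsilon$. The sum has at most $n-n^\circ$ terms, and each is at most $2\varepsilon$ because $H$ is heavy.

Since $byA_0\not\subset\lambda+D$, some $H\in P_y$ is a wall of $\lambda+D$, and hence a wall of $\Pi$. No parallel hyperplane strictly between $A_0$ and this $H$ is heavy. Its term is therefore at most $2\varepsilon-\delta(L)$. So the right side of (5) is at most $2n\varepsilon-\delta(L)<0$. ∎

Number the sets $N_D$ as $N_1,N_2,\dots$ so that their minimal lengths weakly increase.

**Proposition 6.** *Assume (1). Then each $M_j=\mathcal H[N_1\cup\dots\cup N_j]$ is a right ideal of $\mathcal H$.*

*Proof.* We use induction on $j$, starting from $M_0=0$. Write $N_j=bUX$ as above, and put
$$Q=\sum_{\ell(z)<\ell(b)}T_zJ .$$
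This module is bar-stable, because $\overline{T_z}\in T_z+\sum_{z'<z}\mathcal AT_{z'}$. Since $J$ is a left ideal of $\mathcal H_I$, the module $Q$ is spanned by the $T_de_a$ with $a\in U$, $d$ minimal in $dW_I$, and $\ell(d)<\ell(b)$. Each $T_de_a$ is $da$-monic. By Lemma 1, $Q$ is spanned by the corresponding $C_{da}$.

For such a $d$, the set $\operatorname{Sep}(1,dw_I)$ contains $\operatorname{Sep}(d,dw_I)=db^{-1}\operatorname{Sep}(b,bw_I)$, so $dw_I\in\mathbf c$. By (3), the coset $dU=dw_IW_{I^\circ}$ lies in some $N_i$. We have $i<j$ because $\ell(du)<\ell(bu)$. Therefore $Q\subset M_{j-1}$.

Now consider the right ideal
$$M=M_{j-1}+T_bJ\mathcal H.$$
It is bar-stable, because $\overline{T_b}J\subset T_bJ+Q$. Since $J\mathcal H=\sum_{x\in X}JT_x$, it is spanned by the $C_w$ with $w\in N_1\cup\dots\cup N_{j-1}$ together with the $T_be_aT_x$. Lemmas 5 and 1 give $M=M_j$. ∎

## 5. Proof of Theorem A

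By Proposition 6, each $N_D$ is a difference of two lower sets for $\le_{\mathcal R}$. It is therefore a union of right $L'$-cells, and $N_D^{-1}$ is a union of left $L'$-cells.

The set $\mathbf c=\mathbf c^{-1}$ is a lower set for both $\le_{\mathcal R}$ and $\le_{\mathcal L}$, hence for $\le_{\mathcal{LR}}$. It is therefore a union of two-sided $L'$-cells.

Theorem A now follows from the next proposition. Its proof uses the classical top-degree argument (compare [Br, §5]).

**Proposition 7.** *Each $N_D$ is a right $L$-cell, and $\mathbf c$ is the lowest two-sided $L$-cell.*

*Proof.* Take $L'=L$, which satisfies (1). We already know that $N_D$ is a union of right cells and that $\mathbf c$ is a union of two-sided cells.

*Step 1: $N_D$ is a single right cell.* For $s\in S^\circ$ we have $\overline{T_s}=T_s$ and $T_zT_s=T_{zs}$, so $C_zT_s=C_{zs}$. Thus $bU$ lies in one right cell. Let $w=bax\in N_D$. By (4), $w\le_{\mathcal R}ba$. It suffices to find $a'\in U$ with $ba'\le_{\mathcal R}w$.

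Put $\nu=L(w_I)$, which is the sum over all directions of the largest weight in that direction. By Lemma 2, every product $T_yT_z$ has degree at most $\nu$.

Let $g=x^{-1}w_I$, and expand $T_wT_g=T_wT_{x^{-1}}T_{w_I}$ letter by letter using (2). Every non-zero term has leading coefficient $1$, so leading terms cannot cancel. Select one term as follows, writing $T_z$ for the current basis element.

- At each letter $s$ of $x^{-1}$, choose $T_{zs}$. This leads from $w$ to $ba$.
- At each letter $s$ of $w_I$, choose $T_{zs}$ if $s\in S^\circ$, and $(v_s-v_s^{-1})T_z$ if $s\in S^+$.

The last choice is available: $z$ stays in $bU$, where $\ell^+$ attains its maximum on $bW_I$, so $zs<z$. Hence some $T_{ba'}$ with $a'\in U$ has a coefficient of degree $\nu$ in $T_wT_g$.

Since $\deg((C_w-T_w)T_g)<\nu$, the same holds in $C_wT_g$, and $\deg(C_wT_g)=\nu$. Passing to the Kazhdan–Lusztig basis does not change the coefficients of $v^\nu$. So $C_{ba'}$ occurs in $C_wT_g$, as required.

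*Step 2: $\mathbf c$ is a single two-sided cell.* Let $D,D'$ be chambers of $G$. Choose $w\in W$ whose linear part sends $D'$ to $-D$. If $\tau\in W$ is a translation by a vector sufficiently deep in $D$, then $\tau w\in N_D$ and $(\tau w)^{-1}\in N_{D'}$. So every right cell $N_D$ meets the left cell $N_{D'}^{-1}$.

*Step 3: $\mathbf c$ is lowest.* Let $w\in W$. A generic ray from $A_0$ through $wA_0$ has its direction vector in some chamber $D$, so it eventually stays in $\lambda+D$. An alcove $zA_0$ far along the ray has $z\in\mathbf c$ and $\operatorname{Sep}(1,w)\subset\operatorname{Sep}(1,z)$. Hence $z\le_{\mathcal R}w$. ∎

This completes the proof of Theorem A.

**Remark.** In [BG], $\mathbf c^L_{\min}$ is first defined as the set of length-additive products $xwy$ in which $w$ has the largest weight possible in a finite standard parabolic subgroup. This set is also $\mathbf c$. Indeed, the mirrors of a finite subgroup are pairwise non-parallel, so that largest weight is $\nu$, and any such $w$ lies in $\mathbf c$. Hence so does $xwy$. The reverse inclusion follows from (3) and (4).

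## 6. The facet versions

In this section weights may have either sign. The parameter space has one coordinate for each conjugacy class of generators.

Given finitely many rational linear forms, two weight functions lie in the same *facet* if each form has the same sign ($+$, $-$ or $0$) on both. If the facet of $L$ lies in the closure of that of $L'$, then each form that is non-zero at $L$ has the same sign at $L'$.

**Theorem B.** *Take all linear forms with integer coefficients of absolute value at most $2n+1$. Then $\mathbf c^L_{\min}$ and its left and right cells depend only on the facet of $L$. If this facet lies in the closure of the facet of $L'$, then the conclusion of Theorem A holds.*

This contains [BG, Theorem 6.5], where $L$ is required to vanish on some generator.

*Proof.* Changing the signs of parameters does not change the cells [Bo, Corollary 2.5]. So we may assume $L'\ge0$, and hence $L\ge0$. The case $L=0$ is trivial.

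Define the *pattern* of $L$ to be $S^\circ$ together with, in type $\tilde C$, the sign of $L(t)-L(t')$. The pattern determines the heavy hyperplanes and hence the sets $N_D$. This proves the first assertion.

Let $L''$ equal $0$ on $S^\circ$ and $L'$ on $S^+$. In type $\tilde C$ with $L(t)=L(t')$, modify this by setting $L''(t')=L''(t)$. Consider the requirement that $L''$ have the pattern of $L$ and that
$$2n\,|L'(s)-L''(s)|<\delta(L'')\qquad\text{for all }s\in S.$$
This is a system of strict linear inequalities in $L'$, with integer coefficients of absolute value at most $2n+1$. It holds when $L'$ is replaced by $L$, so it holds for $L'$. Now apply Theorem A to the pair $(L'',L')$. ∎

For $L$ vanishing on some generator, [BG, Theorems 6.7 and 6.9] use smaller arrangements of a prescribed shape. These versions also follow, with explicit constants. Put $k=2n$. The lists below are to be closed under sign changes of the coordinates, so we may again assume $L,L'\ge0$ and $L\neq0$.

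In types $\tilde B$, $\tilde F$ and $\tilde G$, with parameters $\alpha,\beta$, Theorem A shows that the forms $\alpha$, $\beta$, $\alpha-k\beta$, $\beta-k\alpha$ suffice.

In type $\tilde C_r$ with $r\ge2$, let $(\alpha,\beta,\gamma)$ be the values of $L'$ on $t$, on the middle nodes, and on $t'$. The forms are
$$\alpha,\quad \beta,\quad \gamma,\quad \alpha-\gamma,\quad \alpha-k\beta,\quad \gamma-k\beta,\quad \alpha-\gamma\pm k\beta,$$
$$\alpha-k(\beta+\gamma),\quad \gamma-k(\alpha+\beta),\quad \beta-k(\alpha+\gamma).$$
Up to exchanging $t$ and $t'$, there are five patterns.

| Pattern of $L$ | Inequalities inherited by $L'$ |
|---|---|
| $(+,0,0)$ | $\alpha>k(\beta+\gamma)$ |
| $(0,+,0)$ | $\beta>k(\alpha+\gamma)$ |
| $(+,0,+)$ with $L(t)>L(t')$ | $\min(\gamma,\alpha-\gamma)>k\beta$ |
| $(+,+,0)$ | $\alpha>\gamma$ and $\beta>0$ |
| $(+,0,+)$ with $L(t)=L(t')$ | $\min(\alpha,\gamma)>k\beta$ |

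In the first three rows, Theorem A applies to $(L'',L')$. In the fourth, $L$ and $L'$ have the same heavy hyperplanes, and hence the same cells $N_D$.

In the fifth row, $G$ has type $A_1^r$. Every heavy hyperplane through $\lambda$ is a wall of $\Pi$, and all its parallels are heavy. Thus $\kappa=0$, and the right side of (5) is at most $2n^\circ\beta-\min(\alpha,\gamma)<0$. So the conclusion of Lemma 5 holds, and the rest of the proof is unchanged.

## 7. The excluded non-archimedean case

We show that the exception made in §1 is necessary. Let $W$ have type $\tilde C_2$, with generators $t,s,t'$, and order $\Gamma=\mathbb Z^2$ lexicographically. Put
$$\alpha=(1,1),\quad\beta=(0,2),\quad\gamma=(1,0),\qquad L=(\alpha,0,\gamma),\quad L'=(\alpha,\beta,\gamma).$$
Then $\alpha,\gamma>m\beta$ for every integer $m$. The heavy hyperplanes for $L$ are those of type $t$, and they lie in two directions. So $tstt'\in\mathbf c^L_{\min}$, while $tt'\notin\mathbf c^L_{\min}$.

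Let $\theta=\beta+\gamma-\alpha>0$. The characterization of the Kazhdan–Lusztig basis for $L'$ gives successively
$$C_{tst}=C_tC_sC_t-(v^{\alpha-\beta}+v^{\beta-\alpha})C_t=C_tT_sC_t+(v^{-\alpha-\beta}-v^{\beta-\alpha})C_t,$$
$$C_{tstt'}=C_{tst}C_{t'},\qquad C_{t'}C_{tstt'}=C_{t'tstt'}-(v^\theta+v^{-\theta})C_{tt'}.$$
Therefore $tt'\le_{\mathcal L}tstt'\le_{\mathcal L}tt'$. These two elements lie in the same left $L'$-cell, so $\mathbf c^L_{\min}$ is not a union of $L'$-cells.
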